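\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\TT{\mathcal{T}}
\def\FF{\mathcal{F}}
\def\M{\operatorname{Mult}}
\def\dist{\operatorname{dist}}

\title[Multiplicity of subshifts with linear growth]{A short proof of the multiplicity bound for subshifts with linear growth complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burguet and Shi proved that, for an aperiodic subshift $X$ with $\liminf_n p_X(n)/n\le k$, the topological multiplicity and the sum of the multiplicities of the ergodic measures are both at most $2k$. We give a short self-contained proof. We cut the subshift into at most $2k$ towers and give each tower to the ergodic measure for which it is heaviest.
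\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The multiplicity of an invertible operator on a Banach space counts how many orbits are needed to span a dense subspace. For the Koopman operator of an ergodic measure $\mu$ it is the spectral multiplicity $\M(\mu)$, a classical invariant of ergodic theory (see the survey \cite{Dan}). A homeomorphism $T$ of a compact metric space $X$ also acts by composition on the space $C(X)$ of real continuous functions. Burguet and Shi \cite{BS} introduced the multiplicity $\M(T)$ of this action under the name of topological multiplicity, and showed that its finiteness restricts the dynamics.

\begin{theoA}[\cite{BS}]
A topological system with finite topological multiplicity has zero topological entropy and finitely many ergodic measures.
\end{theoA}

Their main result concerns subshifts $(X,\sigma)$ for which the number $p_X(n)$ of words of length $n$ grows linearly along a subsequence. The ergodic measures of such subshifts were counted in \cite{Bos,CK}, and their rank was studied in \cite{Fer,DDMP}.

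\begin{theoB}[\cite{BS}]
Let $k\in\N$ and let $(X,\sigma)$ be a subshift without periodic points such that $\liminf_{n}\frac{p_X(n)}{n}\le k$. Then
$$\M(\sigma)\le 2k\quad\text{and}\quad\sum_{\mu\ \mathrm{ergodic}}\M(\mu)\le 2k.$$
\end{theoB}

The purpose of this note is to simplify the proof of Theorem B. Most of the work in \cite[Section 7]{BS} goes into the second inequality. The argument there starts from Boshernitzan's description of the ergodic measures as limits of periodic measures built on special words. It then bounds the mass which one ergodic measure gives to the words attached to another. This involves generic points, an analysis of the self-overlaps of these words, and a linear bound on their return times.

We replace all of this by one observation (Lemma \ref{share}). An invariant measure gives the same mass to all levels of a tower, so a measure which is heaviest on one level is heaviest on every level. If each tower of a fine partition is given to its heaviest ergodic measure, mutual singularity forces every measure to keep almost all of its mass. Both inequalities then follow from the existence of fine partitions with $2k$ towers, whose heights need no estimate.

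In Section 2 we fix the notation and include, for completeness, a direct proof of Theorem A, which is not used afterwards. Theorem B is proved in Sections 3 to 5.

In Section 3 we prove the Banach space version \cite[Section 4]{BS} of Baxter's lemma \cite{Bax}. The Baire argument and the idea of moving zeros off the unit circle are taken from \cite{BS}. We exchange generators one at a time, as in Steinitz's lemma, which removes the polynomial matrices and their determinants.

In Section 4 we bound both multiplicities by the number of towers. The topological bound is proved as in \cite[Section 5]{BS}. That distinct ergodic measures occupy distinct towers is known for Bratteli diagrams of finite rank, see \cite[Theorem 3.3]{BKMS} and the clean diagrams of \cite{BDM}. We obtain this directly, for partitions which need not be nested, from the maximum likelihood rule of statistics.

In Section 5 we build the towers. Cutting orbits at right special words is a classical device \cite{Bos,Fer}, and it is also the source of the number $2k$ in \cite{BS}.

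\section{Multiplicity, definitions and first properties}

\subsection{Topological and ergodic multiplicities}
Let $U$ be an invertible linear isometry of a separable real Banach space $E$. For a finite family $F$ of vectors, $V_F$ denotes the closed linear span of $\{U^jf:\ f\in F,\ j\in\Z\}$. The family is \emph{generating} if $V_F=E$. The \emph{multiplicity} $\M(U)$ is the least size of a generating family, or $\infty$ if there is none.

A \emph{topological system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$. We write $\mathcal M_e(X,T)$ for its set of ergodic probability measures, and $\chi_A$ for the indicator function of a set $A$. The multiplicity of $f\mapsto f\circ T$ is denoted by $\M(T)$ on $C(X)$, and by $\M(\mu)$ on $L^2_0(\mu)=\{f\in L^2(\mu):\int f\,d\mu=0\}$. Subtracting the means turns a generating family of $L^2(\mu)$ into one of $L^2_0(\mu)$. Hence, to bound $\M(\mu)$, it is enough to bound the multiplicity on $L^2(\mu)$.

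We use freely that distinct ergodic measures are mutually singular and that $C(X)$ is dense in $L^2(\mu)$.

\subsection{Systems with finite multiplicity}
For the entropy we follow the classical argument of Rokhlin \cite{Rok}, with two standard facts \cite{Wal}. The first is the variational principle $h_{top}(T)=\sup h_\mu(T,P)$, where $\mu$ is ergodic and $P$ is a finite Borel partition. The second is the formula $h_\mu(T,P)=H_\mu(P\,|\,\bigvee_{j\ge1}T^{-j}P)$.

\begin{proof}[Proof of Theorem A]
Let $f_1,\dots,f_d$ generate $C(X)$. An invariant signed measure which vanishes on every $f_l$ vanishes on $C(X)$. So the invariant signed measures form a space of dimension at most $d$. Ergodic measures are linearly independent, hence there are at most $d$ of them.

Suppose that $h_\mu(T,P)>0$ with $\mu$ ergodic, and let $\FF=\bigvee_{j\ge1}T^{-j}P$. Then $w=\chi_A-\mathbb E(\chi_A|\FF)$ is nonzero for some $A\in P$. Moreover $\mu$ has no atom on $\FF$. Indeed a $P$-name of positive probability would be periodic by recurrence, its finitely many shifts would have full probability by ergodicity, and $h_\mu(T,P)$ would vanish. We may thus choose disjoint sets $C_0,\dots,C_d\in\FF$ with $w\chi_{C_i}\ne0$. The unit vectors $e_i=w\chi_{C_i}/\|w\chi_{C_i}\|_2$ are orthogonal to each other and to $L^2(\FF)$, whereas $e_i\circ T^j\in L^2(\FF)$ for $j\ge1$. Therefore the family $(e_i\circ T^j)_{0\le i\le d,\,j\in\Z}$ is orthonormal.

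Given $\epsilon>0$, choose $L$ such that each $e_i$ is $\epsilon$-close in $L^2(\mu)$ to the span of the $f_l\circ T^j$, $|j|\le L$. If $\Pi$ is the orthogonal projection on the span of the $f_l\circ T^j$, $-L\le j<n+L$, then
$$(1-\epsilon^2)(d+1)n\le\sum_{i=0}^d\sum_{j=0}^{n-1}\|\Pi(e_i\circ T^j)\|_2^2\le\operatorname{rank}\Pi\le d(n+2L).$$
This is false for small $\epsilon$ and large $n$. Hence $h_{top}(T)=0$.
\end{proof}

\section{Baxter's lemma by exchange of generators}

In this section $U$ is an invertible linear isometry of a separable real Banach space $E$.

\begin{lem}\label{baxter}
Let $(F_n)_n$ be finite families in $E$ such that $\dist(g,V_{F_n})\to0$ for every $g$ in a dense subset of $E$. Then $\M(U)\le\liminf_n\sharp F_n$.
\end{lem}

We first show that a generator can be moved almost anywhere in $V_F$.

\begin{lem}\label{exchange}
Let $F=(f_1,\dots,f_d)$ and $1\le i\le d$. The vectors which can be substituted for $f_i$ without changing $V_F$ are dense in $V_F$.
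\end{lem}

\begin{proof}
Consider the vectors $u=P(U)f_i+v$, where $P$ is a nonzero real Laurent polynomial and $v\in V_{(f_j)_{j\ne i}}$. They are dense in $V_F$. They remain dense if we require $P$ to have no zero on the unit circle, since $P(rz)$ has this property for every real $r\neq1$ close to $1$. For such a $P$, the Laurent expansion $1/P(z)=\sum_{m\in\Z}c_mz^m$ near the unit circle has real, absolutely summable coefficients. Thus $f_i=\sum_mc_mU^m(u-v)$, and $u$ can be substituted for $f_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{baxter}]
We may assume that $d=\liminf_n\sharp F_n$ is finite and, along a subsequence, that $\sharp F_n=d$. By density, $\dist(g,V_{F_n})\to0$ for all $g\in E$. For $g\in E$ and $\epsilon>0$ the set
$$O(g,\epsilon)=\{H\in E^d:\ \dist(g,V_H)<\epsilon\}$$
is open, because a given finite combination of iterates of $H$ depends continuously on $H$.

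It is also dense. Given $(h_1,\dots,h_d)\in E^d$ and $\delta>0$, take $n$ with $\dist(g,V_{F_n})<\epsilon$ and $\dist(h_i,V_{F_n})<\delta$ for all $i$. For $i=1,\dots,d$ in turn, use Lemma \ref{exchange} to replace the $i$-th member of $F_n$ by a vector $\delta$-close to $h_i$. The resulting family $H$ satisfies $V_H=V_{F_n}$, so it lies in $O(g,\epsilon)$.

By Baire's theorem some $H$ belongs to $O(g,1/q)$ for all integers $q\ge1$ and all $g$ in a countable dense set. This $H$ is generating.
\end{proof}

\section{Systems with a bounded number of towers}

A \emph{Kakutani--Rokhlin partition} of $(X,T)$ is a finite partition into clopen sets of the form
$$\TT=\{T^jB:\ B\in\mathcal B,\ 0\le j<h(B)\}.$$
Its elements are called \emph{levels}, and its \emph{mesh} is their largest diameter. For $B\in\mathcal B$, the levels $T^jB$, $0\le j<h(B)$, form the \emph{tower} with \emph{base} $B$.

\begin{thm}\label{towers}
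Suppose that $(X,T)$ has Kakutani--Rokhlin partitions $\TT_n$, each with at most $d$ towers, whose mesh tends to zero. Then
$$\M(T)\le d\quad\text{and}\quad\sum_{\mu\in\mathcal M_e(X,T)}\M(\mu)\le d.$$
\end{thm}

Fix distinct ergodic measures $\mu_1,\dots,\mu_s$. Give each tower of $\TT_n$, with base $B$ say, to one index $i$ for which $\mu_i(B)$ is maximal, breaking ties arbitrarily. Let $Y_{n,i}$ be the union of the towers given to $i$.

\begin{lem}\label{share}
For every $i$ we have $\mu_i(Y_{n,i})\to1$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. By mutual singularity and regularity, there are disjoint compact sets $K_1,\dots,K_s$ with $\sum_i\mu_i(K_i)>s-\epsilon$. For large $n$, no level of $\TT_n$ meets two of them. By invariance, every level $L\subset Y_{n,i}$ satisfies $\mu_i(L)=\max_j\mu_j(L)$. Therefore
$$s-\epsilon<\sum_{L\in\TT_n}\sum_{i}\mu_i(K_i\cap L)\le\sum_{L\in\TT_n}\max_i\mu_i(L)=\sum_i\mu_i(Y_{n,i}).$$
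Each of the $s$ terms on the right is at most $1$, so each exceeds $1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{towers}]
Let $F_n$ be the family of indicator functions of the bases of $\TT_n$. By uniform continuity, any $g\in C(X)$ is a uniform limit of functions $g_n$ which are constant on the levels of $\TT_n$. Since $\chi_{T^jB}=\chi_B\circ T^{-j}$, we have $g_n\in V_{F_n}$. Lemma \ref{baxter} in $C(X)$ gives $\M(T)\le d$.

Now let $F_{n,i}\subset F_n$ correspond to the towers given to $i$. Then $g_n\chi_{Y_{n,i}}\in V_{F_{n,i}}$, and by Lemma \ref{share}
$$\|g-g_n\chi_{Y_{n,i}}\|_{L^2(\mu_i)}\le\|g-g_n\|_\infty+\|g\|_\infty\,\mu_i(X\setminus Y_{n,i})^{1/2}\longrightarrow0.$$
Lemma \ref{baxter} in $L^2(\mu_i)$ gives $\M(\mu_i)\le\liminf_n\sharp F_{n,i}$. As each tower is given to a single index,
$$\sum_{i=1}^s\M(\mu_i)\le\liminf_n\sum_{i=1}^s\sharp F_{n,i}\le d.$$
This holds for every finite set of ergodic measures, which proves the theorem.
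\end{proof}

\section{Subshifts with linear growth complexity}

Let $X\subset\mathcal A^\Z$ be a subshift over a finite alphabet, with shift $(\sigma x)_j=x_{j+1}$. For a word $w$ of $X$, let $e(w)\ge1$ be the number of letters $a$ such that $wa$ is a word of $X$. The word $w$ is \emph{right special} if $e(w)\ge2$.

\begin{lem}\label{special}
Suppose that $X$ has no periodic point. For every $n\ge1$, it has a Kakutani--Rokhlin partition with at most $2\big(p_X(n+1)-p_X(n)\big)$ towers, such that points in the same level agree on all coordinates $j$ with $|j|\le n/2$.
\end{lem}

\begin{proof}
Let $S$ be the set of $(n+1)$-words of $X$ whose first $n$ letters form a right special word. Summing over the $n$-words $w$ of $X$, we get
$$\sharp S=\sum_{e(w)\ge2}e(w)\le2\sum_w\big(e(w)-1\big)=2\big(p_X(n+1)-p_X(n)\big).$$
Put $m=\lfloor n/2\rfloor$ and $\pi(x)=x_{-m}\cdots x_{n-m}$. Define the clopen sets $B_v=\pi^{-1}(v)$ for $v\in S$, and let $B$ be their union. The last $n$ letters of $\pi(x)$ are the first $n$ letters of $\pi(\sigma x)$. Hence
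\begin{equation}\label{det}
\pi(x)\text{ determines whether }\sigma x\in B,\text{ and if }\sigma x\notin B\text{ it determines }\pi(\sigma x).
\end{equation}

If some $x$ had $\sigma^jx\notin B$ for all $j\ge1$, then by \eqref{det} the sequence $(\pi(\sigma^jx))_{j\ge0}$ would be eventually periodic. The orbit of $x$ would then accumulate on a periodic point, which is excluded. By compactness $X=\bigcup_{j=1}^N\sigma^{-j}B$ for some $N$. Applying $\sigma^N$, we see that every point also visits $B$ at some time $\le0$.

By \eqref{det} and induction, all points of $B_v$ have the same first return time $h_v$ to $B$, and $\pi$ is constant on $\sigma^jB_v$ for $0\le j<h_v$. Sorting the points of $X$ by the time and place of their last visit to $B$ at a time $\le 0$ gives the required partition $\{\sigma^jB_v:\ v\in S,\ 0\le j<h_v\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $p_X(n+1)-p_X(n)\le k$ for infinitely many $n$, since otherwise $\liminf_np_X(n)/n\ge k+1$. For these $n$, Lemma \ref{special} provides Kakutani--Rokhlin partitions with at most $2k$ towers, and their mesh tends to zero. Theorem \ref{towers} with $d=2k$ concludes the proof.
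\end{proof}

\begin{rem}
The growth of $p_X$ was used only in the first sentence of the last proof. Theorem B therefore holds for every subshift without periodic points such that $\liminf_n\big(p_X(n+1)-p_X(n)\big)\le k$.
\end{rem}

For a disjoint union of $k$ Sturmian subshifts we have $p_X(n)=k(n+1)$, and the sum of the ergodic multiplicities is at least $k$.

\begin{ques}
Under the hypothesis of Theorem B, is $\sum_{\mu\in\mathcal M_e(X,\sigma)}\M(\mu)$ always at most $k$?
\end{ques}

\end{document}
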